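\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks}

\title[Weight-preserving bijections for necklaces and multisets]{Weight-preserving bijections between necklaces and multisets with prescribed sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Nc}{\mathcal N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Yc}{\mathcal Y}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\nk}[1]{\langle #1\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\freq}{freq}
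\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\flex}{flex}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\begin{abstract}
Whenever $\gcd(q,n,k)=1$, we construct a bijection between the necklaces of length $n$ whose colors lie in $\{0,\ldots,q-1\}$ and add up to $k$, and the $k$-element multisets of integers modulo $n$ that have sum zero and all multiplicities less than $q$.
This solves a common refinement of two problems of Chan, and it extends to every prescribed sum.
For $q=2$ we treat all $n$ and $k$, in polynomial time.
From the binary case we derive a polynomial-time bijection for the unrefined problem, in a form that does not require $q$ and $n$ to be coprime, and a content-preserving bijection on words that carries the major index modulo $n$ to the flex statistic.
The last result answers a question of Ahlbach and Swanson.
\end{abstract}

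\maketitle

\section{Introduction}\label{section: intro}

Fix positive integers $q$ and $n$, and write $\Z_n$ for the integers modulo $n$.
A word $w=w_0\cdots w_{n-1}$ with letters in $\{0,\ldots,q-1\}$ can be read as a string of colored beads, or as the multiset in which $i\in\Z_n$ has multiplicity $w_i$.
Its \emph{weight} and its \emph{sum} are
\[ \wt(w):=\sum_i w_i\in\Z, \qquad \sigma(w):=\sum_i i\,w_i\in\Z_n. \]
The two readings lead to two families of objects, indexed by $k\geq0$ and $r\in\Z_n$:
\begin{itemize}
\item The set $\Nc_{k,r}$ of necklaces (rotation classes of words) that have weight $k$ and frequency dividing $r$. The \emph{frequency} of a necklace is the number of rotations that fix any one of its words; it is a divisor of $n$.
\item The set $\Fc_{k,r}$ of words with $\wt(w)=k$ and $\sigma(w)=r$, that is, of $k$-element multisets of $\Z_n$ with sum $r$ and multiplicities less than $q$.
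\end{itemize}
Thus $\Nc:=\bigcup_k\Nc_{k,0}$ consists of all necklaces, and $\Fc:=\bigcup_k\Fc_{k,0}$ consists of all words with sum zero.

Stanley~\cite[Chapter~1, Problem~105(b)]{Sta12} asked for a bijection between $\Nc$ and $\Fc$ when $q=2$ and $n$ is odd.
Chan~\cite{Cha19} proved that $|\Nc|=|\Fc|$ for coprime $q$ and $n$, and gave a bijection when $q$ is also a prime power.
He posed two further problems: to treat every $q$ coprime to $n$, and to find a bijection between $\Nc_{k,0}$ and $\Fc_{k,0}$ when $q=2$ and $n$ is odd.
A preprint of Li and Zhou~\cite{LZ25} addresses the first by applying Chan's method to each prime power factor of $q$.
Both constructions use discrete logarithms in finite fields, and neither preserves the weight.
The second problem is listed as open by Dougherty-Bliss and Elizalde~\cite[Problem~2.2]{DE26}, who compare $|\Nc_{k,r}|$ with $|\Fc_{k,r}|$ by means of generating functions.
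Our main result solves both problems with a single map, for every $r$ and under a weaker hypothesis.

\begin{theorem}\label{theorem: main}
Suppose that $\gcd(q,n,k)=1$.
Then, for every $r\in\Z_n$, the map $\widehat\varphi$ of Definition~\ref{definition: main} restricts to a bijection $\Fc_{k,r}\to\Nc_{k,r}$.
In particular, if $q$ and $n$ are coprime, it gives a weight-preserving bijection $\Fc\to\Nc$.
\end{theorem}

The hypothesis cannot be dropped, since $q=n=k=2$ gives $|\Nc_{2,0}|=1$ and $|\Fc_{2,0}|=0$.
Taking $q>k$ coprime to $n$ removes the bound on the multiplicities.
The theorem then matches the zero-sum $k$-multisets of $\Z_n$ with the necklaces having $n$ black and $k$ white beads (record the gaps between black beads).
Oh and Park~\cite{OP20} found such a bijection when $n$ or $k$ is prime.

For two colors the hypothesis can be removed by shifting the sum.

\begin{theorem}\label{theorem: binary}
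Let $q=2$.
For all $n$, $k$ and $r$ there is an explicit bijection $\Fc_{k,\,r+\binom k2}\to\Nc_{k,r}$.
It and its inverse can be computed in time polynomial in $n$.
\end{theorem}

If $n$ or $k$ is odd, every frequency that occurs is an odd divisor of $k$, and so divides $\binom k2$.
In that case the shift can be omitted, so Chan's second problem has a polynomial-time solution.

Theorem~\ref{theorem: binary} has two consequences for larger alphabets.
The first is an efficient version of Chan's theorem, together with an extension to all $q$ and $n$.

\begin{theorem}\label{theorem: all q}
Let $q$ and $n$ be positive integers. There are explicit bijections
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Fc\to\Nc$, if $q$ and $n$ are coprime;
\item $\Fc\to\{0,\ldots,q-1\}\times\{\nu\in\Nc\mid \wt(\nu)\equiv1 \pmod q\}$, in all cases.
\end{enumerate}
They and their inverses can be computed in time polynomial in $n$ and $\log q$.
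\end{theorem}

For $q=2$, part (ii) explains a numerical coincidence between deletion-correcting codes and shift registers discussed by Sloane~\cite{Slo02}; see Remark~\ref{remark: Sloane}.

The second consequence concerns words over any totally ordered alphabet.
The \emph{content} of a word is its multiset of letters, and its \emph{major index} $\maj(w)$ is the sum of all $j\in\{1,\ldots,n-1\}$ with $w_{j-1}>w_j$.
If $w$ is the $i$-th word in lexicographic order of a necklace of frequency $f$, then $\flex(w):=fi$.

\begin{theorem}\label{theorem: maj}
There is an explicit content-preserving bijection $\Phi$ on the words of length $n$ such that $\flex(\Phi(w))\equiv\maj(w)\pmod n$.
It and its inverse can be computed in polynomial time.
\end{theorem}

This solves a problem of Ahlbach and Swanson~\cite[Problem~3.4]{AS18b}.
The underlying equidistribution is a form of the cyclic sieving theorem for words of Reiner, Stanton and White~\cite{RSW04}, and it is the non-bijective step in the proof of the Kra\'skiewicz--Weyman theorem given in~\cite{AS18b}.
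In all four theorems it is the bijection that is new.
The equalities of cardinalities are known or follow by evaluating generating functions at roots of unity; see \cite{Cha19,DE26,LY19,RSW04}.
We do not use them in the proofs.

Our construction removes one prime factor $p$ of $n$ at a time.
We cut a multiset into $p$ consecutive rows, and we separate a necklace into $p$ interleaved strands.
After adjusting some columns, we recursively convert each row into a strand.
It then remains to decide how the strands are rotated against each other, and this information is read from the sums of the rows.
The idea of controlling a subset sum by rotating only part of the set goes back to Wagon and Wilf~\cite{WW94}, and was developed by Ahlbach and Swanson~\cite{AS18a}.

The tools we need, including the case of prime length, are collected in \S\ref{section: preliminaries}.
Theorems~\ref{theorem: main} and~\ref{theorem: binary} are proved in \S\ref{section: main}, and Theorems~\ref{theorem: all q} and~\ref{theorem: maj} in \S\ref{section: consequences}.
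Two remaining questions are stated in \S\ref{section: open}.

\section{Preliminaries}\label{section: preliminaries}

We write $[e]:=\{0,\ldots,e-1\}$, and identify $[e]$ with $\Z_e$ when convenient.
Positions in a word are numbered from $0$, and $\sigma$ is always taken modulo the length of the word.
The rotation $\rho$ is given by $(\rho w)_i=w_{i-1}$, with indices read cyclically, so that
\begin{equation}\label{equation: rotation}
\sigma(\rho w)=\sigma(w)+\wt(w).
\end{equation}
We denote the necklace of $w$ by $\nk w$, and the set of necklaces of a rotation-invariant set $X$ by $X/\rho$.
A necklace $\nu$ of length $n$ has frequency $\freq(\nu)=n/|\nu|$.
It consists of the words $\rho^a\nu^\circ$ with $a\in\Z_{|\nu|}$, where $\nu^\circ$ is its lexicographically least word.
Each of these words is a concatenation of $\freq(\nu)$ equal blocks, so $\freq(\nu)$ divides the weight and the multiplicity of every letter.

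\begin{definition}\label{definition: sieving}
Let $\Kc$ be a set of necklaces of length $n$, and let $s:Y\to\Z_n$ be a function on a set $Y$.
A map $\varphi:Y\to\Kc$ is a \emph{sieving map for $s$} if, for every $\nu\in\Kc$, the function $s$ maps $\varphi^{-1}(\nu)$ bijectively onto $\freq(\nu)\Z_n$.
\end{definition}

Equivalently, $y\mapsto(\varphi(y),s(y))$ is a bijection from $Y$ to
\[ M(\Kc):=\{(\nu,r)\mid \nu\in\Kc,\ r\in\freq(\nu)\Z_n\}. \]
By \emph{inverting} $\varphi$ we mean inverting this bijection.
For each $r$, a sieving map restricts to a bijection from $s^{-1}(r)$ to the necklaces in $\Kc$ with frequency dividing $r$.

\begin{example}\label{example: coprime}
Let $X$ be a rotation-invariant set of words of length $n$ whose weights are all coprime to $n$.
By \eqref{equation: rotation}, $w\mapsto\nk w$ is a sieving map $X\to X/\rho$ for $\sigma$.
\end{example}

Our first lemma treats several necklaces that rotate together.
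It plays the same role as \cite[Lemma~2.7]{Cha19}.

\begin{lemma}\label{lemma: product}
Let $\nu_0,\ldots,\nu_{t-1}$ be necklaces of length $m$ with frequencies $f_0,\ldots,f_{t-1}$, and let $g:=\gcd(f_0,\ldots,f_{t-1})$.
Let $\Z_m$ act on $\prod_j\nu_j$ by simultaneous rotation.
Then every orbit has size $m/g$, and there is an explicit map
\[ \pi:\prod_j f_j\Z_m\to\Big(\prod_j\nu_j\Big)\Big/\Z_m \]
such that the sum of the coordinates maps the preimage of each orbit bijectively onto $g\Z_m$.
\end{lemma}

\begin{proof}
Put $e_j:=m/f_j$, $g_{-1}:=m$, $g_j:=\gcd(g_{j-1},f_j)$ and $h_j:=g_{j-1}/g_j$.
For $b_j\in[e_j]$, define $\pi((f_jb_j)_j)$ to be the orbit of $(\rho^{\lfloor b_j/h_j\rfloor}\nu_j^\circ)_j$.

The rotations that fix the coordinates $0,\ldots,j-1$ form the subgroup generated by $m/g_{j-1}$.
Taking $j=t$ gives the size of the orbits.
For $j<t$, this subgroup moves the exponent $a_j\in\Z_{e_j}$ of $\rho^{a_j}\nu_j^\circ$ through one residue class modulo
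\[ \gcd(m/g_{j-1},e_j)=m/\lcm(g_{j-1},f_j)=e_j/h_j. \]
So each orbit has exactly one point $(\rho^{a_j}\nu_j^\circ)_j$ with $a_j\in[e_j/h_j]$ for all $j$.
Its preimage is given by $b_j=a_jh_j+c_j$ with $c_j\in[h_j]$.
Now $f_j$ generates the group $g_j\Z_m/g_{j-1}\Z_m$, which has order $h_j$.
By induction on $j$, the sum $f_0c_0+\cdots+f_jc_j$ therefore runs once through $g_j\Z_m$.
The case $j=t-1$ proves the lemma.
\end{proof}

We next treat prime length, at first keeping track of the weight only modulo the size of the alphabet. Write
\[ \Yc_c(e,n):=\{x\in[e]^n\mid\wt(x)\equiv c\pmod e\}. \]
Since $\sigma(x)$ does not depend on $x_0$, changing this letter gives a $\sigma$-preserving bijection $\Yc_c(e,n)\to\Yc_{c'}(e,n)$ for any $c$ and $c'$.

\begin{lemma}\label{lemma: theta}
Let $p$ be a prime that does not divide both $e$ and $c$.
Then there is an explicit sieving map $\theta:\Yc_c(e,p)\to\Yc_c(e,p)/\rho$ for $\sigma$.
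\end{lemma}

\begin{proof}
If $p\mid e$, then no weight is divisible by $p$, and we take $\theta(x):=\nk x$.

Suppose that $p\nmid e$.
The weights in $\Yc_0(e,p)$ are of the form $de$ with $0\le d<p$, so only the zero word has weight divisible by $p$.
That word has sum $0$ and frequency $p$.
Hence $x\mapsto\nk x$ is a sieving map on $\Yc_0(e,p)$.
Choose $j$ with $pj\equiv c\pmod e$.
Adding $j$ to all letters modulo $e$ is a bijection $\Yc_0(e,p)\to\Yc_c(e,p)$ that commutes with $\rho$, and so preserves frequencies.
We may therefore define $\theta(x)$ as follows: change $x_0$ to obtain a word of $\Yc_0(e,p)$, add $j$ to all letters, and take the necklace.
\end{proof}

To preserve the weight exactly we iterate $\theta$.
The cancellation involved is the simplest instance of the involution principle of Garsia and Milne~\cite{GM81}.

\begin{lemma}\label{lemma: prime}
Let $p$ be a prime that does not divide $q$.
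Then there is an explicit weight-preserving sieving map $[q]^p\to[q]^p/\rho$ for $\sigma$.
\end{lemma}

\begin{proof}
We define the map on the set $X$ of words of weight $k$, where $0\le k\le p(q-1)$.
If $p\nmid k$ we use Example~\ref{example: coprime}, so assume that $p\mid k$.
Put $Y:=\Yc_k(q,p)$ and $Z:=Y\setminus X$.
All weights in $Y$ belong to $[pq]$ and are congruent to $k$ modulo $q$.
By the Chinese remainder theorem, $k$ is the only one that is divisible by $p$.
Lemma~\ref{lemma: theta} and Example~\ref{example: coprime} thus give bijections
\begin{align*}
T&:Y\to M(X/\rho)\sqcup M(Z/\rho), & T(x)&:=(\theta(x),\sigma(x)),\\
E&:Z\to M(Z/\rho), & E(x)&:=(\nk x,\sigma(x)).
\end{align*}
Given $x\in X$, replace $x$ by $E^{-1}(T(x))$ for as long as $T(x)\in M(Z/\rho)$, and then output $T(x)$.

Consider the finite directed graph with arrows $x\to T(x)$ for $x\in Y$ and $E(x)\to x$ for $x\in Z$.
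All in-degrees and out-degrees are at most one.
The sources are the elements of $X$, and the sinks are the elements of $M(X/\rho)$.
The procedure follows a path from its source to its sink, so it terminates and is a bijection $X\to M(X/\rho)$.
The residue $\sigma(x)$ is unchanged along the path.
Hence the first component of the output is a sieving map.
\end{proof}

Our last tool is a variant of the flag major index of Adin and Roichman~\cite{AR01}.

\begin{definition}\label{definition: S}
For $b\in[e]^n$, define $\Delta b\in[e]^n$ by $(\Delta b)_0:=b_0$ and $(\Delta b)_j\equiv b_j-b_{j-1}\pmod e$ for $j\geq1$.
Put
\[ S(b):=\sum_{j=0}^{n-1}(n-j)(\Delta b)_j\in\Z_{en}. \]
\end{definition}

The map $\Delta$ is a bijection of $[e]^n$, whose inverse takes partial sums modulo $e$.

\begin{lemma}\label{lemma: S}
Let $e$ and $n$ be positive integers.
\begin{enumerate}[label=\textnormal{(\roman*)},ref=\roman*]
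\item\label{item: S1} For $b\in[e]^n$ we have $S(b)\equiv\wt(b)-e\maj(b)\pmod{en}$.
\item\label{item: S2} Let $x(b)$ be the word of $\Yc_1(e,n)$ that agrees with $\Delta b$ outside position $0$. Then $b\mapsto(x(b),S(b))$ is a bijection from $[e]^n$ to
\[ \{(x,z)\in\Yc_1(e,n)\times\Z_{en}\mid z\equiv-\sigma(x)\pmod n\}. \]
\item\label{item: S3} Let $n=p$ be prime. If $b$ is constant, then $S(b)=pb_0$. Otherwise $S$ maps $\nk b$ bijectively onto $\{z\in\Z_{ep}\mid z\equiv\wt(b)\pmod e\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\Delta b)_0+\cdots+(\Delta b)_i=b_i+e\,|\{1\le j\le i\mid b_{j-1}>b_j\}|$.
Summing over $i\in[n]$ gives \eqref{item: S1}.

By definition $S(b)\equiv-\sigma(\Delta b)=-\sigma(x(b))\pmod n$.
If $(\Delta b)_0$ runs through $[e]$ while the other letters of $\Delta b$ are fixed, then $S(b)$ runs once through a coset of $n\Z_{en}$.
This gives \eqref{item: S2}.

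The constant case of \eqref{item: S3} is immediate.
Modulo $p$, the number $\maj(b)$ is the sum of all $j\in\Z_p$ with $b_{j-1}>b_j$, because $j=0$ contributes nothing.
So $\rho$ increases $\maj(b)$ modulo $p$ by the number of such $j$.
For nonconstant $b$ this number lies in $\{1,\ldots,p-1\}$ and is the same for all rotations of $b$.
Hence $\maj$ runs once through $\Z_p$ on $\nk b$, and \eqref{item: S3} follows from \eqref{item: S1}.
\end{proof}

\section{Proof of Theorems~\ref{theorem: main} and~\ref{theorem: binary}}\label{section: main}

Write $\Wc_n:=[q]^n$.
We treat two settings together:
\begin{enumerate}[label=(\Alph*)]
\item $\gcd(q,n)=1$, and $\varepsilon:=0$;
\item $q=2$, the length $n$ is arbitrary, and $\varepsilon:=1$.
\end{enumerate}
Each setting is inherited by the divisors of $n$.
For a word $w$ put
\[ s(w):=\sigma(w)-\varepsilon\binom{\wt(w)}2, \]
taken modulo the length of $w$.

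\begin{proposition}\label{proposition: sieving}
In either setting there is an explicit weight-preserving sieving map $\varphi_n:\Wc_n\to\Wc_n/\rho$ for $s$.
\end{proposition}

We construct $\varphi_n$ recursively, starting from $\varphi_1(w):=\nk w$.
For a prime $p$, in setting (A), let $\varphi_p$ be the map of Lemma~\ref{lemma: prime}.
In setting (B) let $\varphi_p(w):=\nk w$.
This is a sieving map by \eqref{equation: rotation}, since nonconstant binary words have weight coprime to $p$, and both constant words have $s=0$.

Now let $n=pm$ be composite, with $p$ its least prime factor, and suppose that $\varphi_p$ and $\varphi_m$ have been constructed.
Write $w\in\Wc_n$ as an array with $p$ rows and $m$ columns, placing $w_{jm+i}$ in row $j$ and column $i$.
If $c_0,\ldots,c_{m-1}\in\Wc_p$ are the columns, then
\begin{equation}\label{equation: columns}
\sigma(w)=\sum_{i=0}^{m-1} i\,\wt(c_i)+m\sum_{i=0}^{m-1}\sigma(c_i)\qquad\text{in }\Z_n.
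\end{equation}

\begin{definition}\label{definition: R}
A \emph{row necklace} $U=\nk{u_0,\ldots,u_{p-1}}$ is a list of $p$ words of $\Wc_m$, taken up to cyclic permutation of the list.
If $k_0\le\cdots\le k_{p-1}$ are the weights of these words in sorted order, put
\[ \kappa(U):=\varepsilon\sum_{i<j}k_i(m-k_j). \]
Let $\Rc$ be the set of pairs $(U,r)$ with $r\in\Z_n$ and
\begin{equation}\label{equation: R}
\begin{aligned}
r-\kappa(U)&\equiv p\,s(u_0) \pmod n &&\text{if all the $u_j$ are equal},\\
r-\kappa(U)&\equiv \textstyle\sum_j s(u_j) \pmod m &&\text{otherwise}.
\end{aligned}
\end{equation}
\end{definition}

\begin{definition}\label{definition: U}
Let $w\in\Wc_n$ have columns $c_0,\ldots,c_{m-1}$.
Let $\ell$ be the least index for which the necklace $\varphi_p(c_\ell)$ is nonconstant, or $\ell:=m-1$ if there is none.
Replace $c_i$ by $\varphi_p(c_i)^\circ$ for every $i\le\ell$, and call the resulting array $\bar w$.
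Let $U(w)$ be the row necklace formed by the rows of $\bar w$.
\end{definition}

The arrays $w$ and $\bar w$ have the same column weights, and hence the same weight.

\begin{lemma}\label{lemma: columns}
The map $w\mapsto(U(w),s(w))$ is a bijection from $\Wc_n$ to $\Rc$.
\end{lemma}

\begin{proof}
Fix a row necklace $U$.
We show that $s$ maps $\{w\mid U(w)=U\}$ bijectively onto the set of $r$ that satisfy \eqref{equation: R}.
Under $\varphi_p$, a constant necklace has one preimage, on which $s$ vanishes.
A nonconstant necklace has $p$ preimages, which have the same weight and distinct values of $\sigma$.

Suppose that all rows of $U$ equal $u=a_0\cdots a_{m-1}$, and put $h:=\wt(u)$.
Then exactly one word $w$ has $U(w)=U$, namely the one whose column $c_i$ is the preimage of $\nk{a_i\cdots a_i}$.
Since $s(c_i)=0$, and since $a_i\in\{0,1\}$ when $\varepsilon=1$, we have $\sigma(c_i)=\varepsilon\binom{pa_i}2=\varepsilon a_i\binom p2$.
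Equation \eqref{equation: columns} and the identity $\binom{ph}2=p\binom h2+\binom p2h^2$ give
\[ s(w)=p\,\sigma(u)+\varepsilon mh\binom p2-\varepsilon\binom{ph}2
=p\,s(u)+\varepsilon\binom p2h(m-h)=p\,s(u)+\kappa(U). \]

Suppose instead that the rows of $U$ are not all equal.
Permuting the rows cyclically rotates every column.
So the $p$ arrays representing $U$ have their first nonconstant column at the same index $\ell$.
As $p$ is prime, this column is the least word of its necklace in exactly one of them, say $v$.
Then $U(w)=U$ if and only if $\bar w=v$.
This condition determines every column of $w$ other than $c_\ell$, and it leaves $p$ choices for $c_\ell$.
By \eqref{equation: columns}, the $p$ resulting values of $s(w)$ form a coset of $m\Z_n$.
To identify the coset, let $u_0,\ldots,u_{p-1}$ be the rows of $v$. Then
\[ \sigma(w)\equiv\sum_i i\,\wt(c_i)\equiv\sum_j\sigma(u_j)\pmod m,
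\qquad \binom{\wt(w)}2=\sum_j\binom{k_j}2+\sum_{i<j}k_ik_j. \]
Hence $s(w)\equiv\sum_js(u_j)+\kappa(U)\pmod m$, as required.
\end{proof}

We now partition $\Rc$ and $\Wc_n/\rho$ into corresponding parts.
The \emph{strands} of $v\in\Wc_n$ are the words $v^{(j)}:=v_jv_{j+p}\cdots v_{j+(m-1)p}\in\Wc_m$, for $j\in[p]$.
In terms of strands, $\rho$ acts by
\begin{equation}\label{equation: strands}
(v^{(0)},\ldots,v^{(p-1)})\mapsto(\rho v^{(p-1)},v^{(0)},\ldots,v^{(p-2)}).
\end{equation}
In particular, $\rho^p$ rotates all strands simultaneously.

\begin{definition}\label{definition: type}
A \emph{type} is a necklace of length $p$ over the alphabet $\Wc_m/\rho$, whose letters are ordered by their least words.
The type of $\nk v\in\Wc_n/\rho$ is $\nk{\nk{v^{(0)}},\ldots,\nk{v^{(p-1)}}}$, which is well defined by \eqref{equation: strands}.
The type of $(\nk{u_0,\ldots,u_{p-1}},r)\in\Rc$ is $\nk{\varphi_m(u_0),\ldots,\varphi_m(u_{p-1})}$.
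We write $\Kc_\tau$ and $\Rc_\tau$ for the sets of necklaces and of pairs of type $\tau$.
\end{definition}

Because $\varphi_m$ preserves weight, the row weights of any member of $\Rc_\tau$ are the weights of the letters of $\tau$.
So $\kappa(U)$ has a constant value $\kappa$ on $\Rc_\tau$, and all members of $\Rc_\tau$ and $\Kc_\tau$ have the same total weight.

\begin{lemma}\label{lemma: nonconstant}
For every nonconstant type $\tau$ there is an explicit sieving map $\Rc_\tau\to\Kc_\tau$ for the function $(U,r)\mapsto r$.
\end{lemma}

\begin{proof}
Let $\tau^\circ=(\nu_0,\ldots,\nu_{p-1})$, and use the notation of Lemma~\ref{lemma: product}.
The $p$ rotations of $\tau^\circ$ are distinct.
Hence, by \eqref{equation: strands}, the words of a necklace $\nu\in\Kc_\tau$ whose list of strands lies in $\prod_j\nu_j$ form a single orbit of $\rho^p$, of size $|\nu|/p$.
This identifies $\Kc_\tau$ with $(\prod_j\nu_j)/\Z_m$, and shows that every $\nu\in\Kc_\tau$ has frequency $g$.

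Similarly, if $(U,r)\in\Rc_\tau$, then $U$ has exactly one representative $(u_0,\ldots,u_{p-1})$ with $\varphi_m(u_j)=\nu_j$ for all $j$.
Since $\varphi_m$ is a sieving map, $U\mapsto(s(u_j))_j$ is a bijection from these row necklaces to $\prod_jf_j\Z_m$.
Send $(U,r)$ to the necklace identified with $\pi((s(u_j))_j)$.

As $U$ ranges over the row necklaces sent to a given $\nu$, the sum $\sum_js(u_j)$ runs once through $g\Z_m$, by Lemma~\ref{lemma: product}.
By \eqref{equation: R}, $r-\kappa$ then runs once through $g\Z_n$ on the preimage of $\nu$.
The same holds for $r$, because $g$ divides every $\wt(\nu_j)$ and hence divides $\kappa$.
\end{proof}

For constant types we pass to successive differences.
Grinberg and Mao~\cite{GM26} study a closely related correspondence for necklaces over a group.

\begin{lemma}\label{lemma: constant}
For every constant type $\tau=\nk{\mu,\ldots,\mu}$ there is an explicit sieving map $\Rc_\tau\to\Kc_\tau$ for the function $(U,r)\mapsto r$.
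\end{lemma}

\begin{proof}
Put $e:=|\mu|$ and $f:=\freq(\mu)$, so that $n=efp$.

We first describe $\Kc_\tau$.
Its words are those with strands $\rho^{a_0}\mu^\circ,\ldots,\rho^{a_{p-1}}\mu^\circ$ for some $a\in\Z_e^p$.
By \eqref{equation: strands}, $\rho$ sends $a$ to $(a_{p-1}+1,a_0,\ldots,a_{p-2})$.
Define $y\in\Z_e^p$ by
\begin{equation}\label{equation: differences}
y_0:=a_{p-1}+1-a_0,\qquad y_j:=a_{j-1}-a_j\quad(1\le j<p).
\end{equation}
The map $a\mapsto y$ has image $\Yc_1(e,p)$, and it turns the action of $\rho$ into ordinary rotation of $y$.
Its fibers are the sets $a+\Z_e(1,\ldots,1)$, which are the orbits of $\rho^p$.
So it induces a bijection $\nu\mapsto\eta$ from $\Kc_\tau$ to $\Yc_1(e,p)/\rho$ with $|\nu|=e|\eta|$. Equivalently,
\begin{equation}\label{equation: frequency}
\freq(\nu)=f\cdot\freq(\eta).
\end{equation}

We next describe $\Rc_\tau$.
Label each $u\in\varphi_m^{-1}(\mu)$ by the element $s(u)/f$ of $[e]$.
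This labeling is bijective, and it turns $U$ into a necklace $\nk b$ with $b\in[e]^p$.
Condition \eqref{equation: R} says that $r-\kappa=fz$, where $z\in\Z_{ep}$ satisfies $z=pb_0$ if $b$ is constant, and $z\equiv\wt(b)\pmod e$ otherwise.
By Lemma~\ref{lemma: S}\eqref{item: S3}, exactly one word $b$ of this necklace has $S(b)=z$, and $(U,r)\mapsto b$ is a bijection $\Rc_\tau\to[e]^p$.
Lemma~\ref{lemma: S}\eqref{item: S2} now identifies $\Rc_\tau$ with the set of pairs
\[ (x,z)\in\Yc_1(e,p)\times\Z_{ep},\qquad z\equiv-\sigma(x)\pmod p. \]

Send $(x,z)$ to the necklace $\nu$ that corresponds to $\eta:=\theta(x)$, where $\theta$ is given by Lemma~\ref{lemma: theta} with $c=1$.
As $x$ ranges over $\theta^{-1}(\eta)$, the sum $\sigma(x)$ runs once through $\freq(\eta)\Z_p$.
So on the preimage of $\nu$, the residue $z$ runs once through $\freq(\eta)\Z_{ep}$.
By \eqref{equation: frequency}, $r-\kappa=fz$ runs once through $\freq(\nu)\Z_n$.

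It remains to check that $\freq(\nu)$ divides $\kappa$.
Writing $\wt(\mu)=fh$, we have
\[ \kappa=\varepsilon f^2\binom p2h(e-h), \]
which settles the case $\freq(\eta)=1$.
If $\freq(\eta)=p$, then $\eta$ is constant and has weight congruent to $1$ modulo $e$, so $p\nmid e$.
For odd $p$ we have $p\mid\binom p2$.
For $p=2$ the number $e$ is odd, so $h(e-h)$ is even.
In both cases $fp$ divides $\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition: sieving}]
Let $\varphi_n(w)$ be the image of $(U(w),s(w))$ under the map of Lemma~\ref{lemma: nonconstant} or Lemma~\ref{lemma: constant}, according to its type.
By these two lemmas and Lemma~\ref{lemma: columns}, $\varphi_n$ is a sieving map for $s$.
Both of its stages preserve the weight.
\end{proof}

\begin{example}\label{example: nine}
Take $q=2$, $n=9$, $k=3$ and $r=0$, in setting (A).
Here $p=m=3$ and $\varphi_3(u)=\nk u$.
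Write $O$, $A$, $B$, $C$ for the necklaces of length $3$ with weights $0$, $1$, $2$, $3$.
The ten zero-sum triples in $\Z_9$ are mapped as follows.
\[
\begin{array}{c|c|c|c}
\text{subset} & \text{rows of }\bar w & \text{type} & \varphi_9(w)\\ \hline
\{1,2,6\} & 011,\ 000,\ 100 & OAB & \nk{000001011}\\
\{5,6,7\} & 000,\ 001,\ 110 & OAB & \nk{000011001}\\
\{4,6,8\} & 000,\ 010,\ 101 & OAB & \nk{000100101}\\
\{0,4,5\} & 000,\ 011,\ 100 & OBA & \nk{000010011}\\
\{0,1,8\} & 010,\ 000,\ 101 & OBA & \nk{000101001}\\
\{0,2,7\} & 001,\ 000,\ 110 & OBA & \nk{000001101}\\
\{3,7,8\} & 000,\ 000,\ 111 & OOC & \nk{001001001}\\
\{0,3,6\} & 100,\ 100,\ 100 & AAA & \nk{000000111}\\
\{1,3,5\} & 010,\ 001,\ 100 & AAA & \nk{000010101}\\
\{2,3,4\} & 001,\ 010,\ 100 & AAA & \nk{000100011}
\end{array}
\]
For instance, the rows listed for $\{1,3,5\}$ have labels $1,2,0$.
The rotation with $S(b)=0$ is $b=201$, which gives $x=211$ and $\eta=\nk{211}$.
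A solution of \eqref{equation: differences} is $a=(0,2,1)$.
The strands are then $001$, $010$, $100$, and they interleave to $001010100$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem: binary}]
In setting (B), the words of weight $k$ with $s=r$ form the set $\Fc_{k,\,r+\binom k2}$.
By Proposition~\ref{proposition: sieving}, $\varphi_n$ maps it bijectively onto $\Nc_{k,r}$.

To evaluate or invert $\varphi_n$ we evaluate or invert $\varphi_m$ once for each of the $p$ rows.
All other steps take time polynomial in $n$: they consist of rotations, lexicographic comparisons and modular arithmetic, and Lemma~\ref{lemma: prime} is not used.
(To invert $\pi$, recover $c_{t-1},\ldots,c_0$ in this order.)
The recursion has depth at most $\log_2n$, and the words at each depth have total length $n$.
So the total time is polynomial in $n$.
\end{proof}

For Theorem~\ref{theorem: main} we must still deal with the primes that divide both $q$ and $n$.
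Suppose that $\gcd(q,n,k)=1$, and now write $n=tm$, where $m$ is the largest divisor of $n$ coprime to $q$.
Every prime factor of $t$ divides $q$, so $t$ is coprime to both $m$ and $k$.
Identify $\Z_n$ with $\Z_t\times\Z_m$.
A word $w\in\Wc_n$ then consists of \emph{layers} $u_0,\ldots,u_{t-1}\in\Wc_m$, where $(u_j)_i:=w_{(j,i)}$, and
\begin{equation}\label{equation: layers}
\sigma(w)=\Big(\sum_jj\,\wt(u_j),\ \sum_j\sigma(u_j)\Big)\in\Z_t\times\Z_m.
\end{equation}
Let $X$ be the set of words of weight $k$, and let $X_0\subseteq X$ be defined by $\sigma\equiv0\pmod t$.
Rotation by $(1,0)$ adds $(k,0)$ to $\sigma$.
So each orbit of $\Z_t\times\{0\}$ in $X$ has $t$ elements, exactly one of which lies in $X_0$.

\begin{definition}\label{definition: main}
For $w\in X$, let $u_0,\ldots,u_{t-1}$ be the layers of the word of $X_0$ in the $(\Z_t\times\{0\})$-orbit of $w$.
Put $\nu_j:=\varphi_m(u_j)$, in setting (A), and let $\pi$ be the map of Lemma~\ref{lemma: product} for these necklaces.
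We define $\widehat\varphi(w)$ to be the necklace of any word whose list of layers lies in the orbit $\pi((\sigma(u_j))_j)$.
\end{definition}

When $q$ and $n$ are coprime, this is just $\varphi_n(w)$.

\begin{proof}[Proof of Theorem~\ref{theorem: main}]
By \eqref{equation: layers}, membership in $X_0$ depends only on the weights of the layers.
So $X_0$ is a disjoint union of products $\prod_j\nu_j$ of necklaces, and it is also the disjoint union of the corresponding products $\prod_j\varphi_m^{-1}(\nu_j)$.
The group $\{0\}\times\Z_m$ rotates all layers simultaneously, and $\nu\mapsto\nu\cap X_0$ is a bijection from $X/\rho$ to the set of its orbits in $X_0$.

Fix $\nu\in X/\rho$, with $\nu\cap X_0\subseteq\prod_j\nu_j$, and let $g$ be the greatest common divisor of the numbers $\freq(\nu_j)$.
By Lemma~\ref{lemma: product} we have $|\nu|=tm/g$, so $\freq(\nu)=g$.
By the same lemma, Proposition~\ref{proposition: sieving} and \eqref{equation: layers}, $\sigma$ maps $\widehat\varphi^{-1}(\nu)\cap X_0$ bijectively onto $\{0\}\times g\Z_m$.
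Since $\widehat\varphi$ is constant on the orbits of $\Z_t\times\{0\}$, it follows that $\sigma$ maps $\widehat\varphi^{-1}(\nu)$ bijectively onto $\Z_t\times g\Z_m=g\Z_n$.
Thus $\widehat\varphi:X\to X/\rho$ is a sieving map for $\sigma$, which proves the theorem.
\end{proof}

\begin{remark}\label{remark: time}
We have no polynomial bound on the number of iterations in Lemma~\ref{lemma: prime}.
However, the rest of the construction accepts any weight-preserving sieving map $\varphi_p$, and a less natural choice is efficient.
Represent a nonconstant necklace of length $p$ by its unique word in which the positions of the largest letter add up to $0$ modulo $p$, and a constant necklace by its only word.
For each $k$ and $r$, match the words of $\Fc_{k,r}$ with the representatives of $\Nc_{k,r}$ in lexicographic order; the two lists have equal length by Lemma~\ref{lemma: prime}.
In either list, the words with a given prefix can be counted by dynamic programming.
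One records the weight and one residue modulo $p$, and for the second list one also fixes the largest letter and records whether it has occurred, treating the constant word separately.
With this choice, the bijection of Theorem~\ref{theorem: main} and its inverse run in time polynomial in $n$ and $q$.
\end{remark}

\section{Proof of Theorems~\ref{theorem: all q} and~\ref{theorem: maj}}\label{section: consequences}

For a word $w$ over a totally ordered alphabet, let $\inv(w)$ be the number of pairs $i<j$ with $w_i>w_j$.
We use the following classical result.

\begin{theorem}[Foata~\cite{Foa68}]\label{theorem: Foata}
There is an explicit content-preserving bijection $\Gamma$ on the words of length $n$ such that $\inv(\Gamma(w))=\maj(w)$. \qed
\end{theorem}

Foata's algorithm and its inverse each use $O(n^2)$ comparisons and moves of letters.
In this section $\varphi_n$ and $s$ refer to setting (B).
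For a binary word $\beta$, the residue $s(\beta)$ is the number of pairs $i<j$ with $\beta_i=0$ and $\beta_j=1$.

\begin{lemma}\label{lemma: inv}
There is an explicit content-preserving map $\chi$ from words of length $n$ to necklaces of length $n$ that is a sieving map for $\inv$ modulo $n$.
It can be evaluated and inverted in polynomial time.
\end{lemma}

\begin{proof}
Fix the content, and use induction on the number of distinct letters.
For a constant word put $\chi(w):=\nk w$.
Otherwise, let $\beta(w)$ be the binary word with ones at the positions of the least letter, and let $w'$ be the word of length $n'$ that remains when all copies of this letter are deleted.
Then $w$ is encoded by the pair $(\beta(w),w')$, whose two entries can be chosen independently, and
\begin{equation}\label{equation: inv}
\inv(w)\equiv s(\beta(w))+\inv(w')\pmod n.
\end{equation}

A necklace $\nk v$ determines the necklaces $\mu=\nk{\beta(v)}$ and $\eta=\nk{v'}$.
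Fix $\mu$ and $\eta$, and put
\[ f:=\freq(\mu),\qquad f':=\freq(\eta),\qquad g:=\gcd(f,f'),\qquad h:=f/g. \]
Since $\mu^\circ$ has $n'$ zeros, $f$ divides $n'$.
The stabilizer of $\mu^\circ$ is generated by $\rho^{n/f}$, and when $\beta(v)=\mu^\circ$ this rotation acts on $v'$ as $\rho^{n'/f}$.
So the necklaces with the given $\mu$ and $\eta$ correspond to the orbits of $\rho^{n'/f}$ in $\eta$.
There are $d:=\gcd(n'/f,n'/f')$ such orbits, each of size $|\eta|/d=h$.
These necklaces are therefore $\nu_0,\ldots,\nu_{d-1}$, where $\nu_a$ contains the word encoded by $(\mu^\circ,\rho^a\eta^\circ)$.
Each has $|\mu|h=n/g$ words, and hence frequency $g$.

Given $w$, take $\mu:=\varphi_n(\beta(w))$ and $\eta:=\chi(w')$.
Write $\inv(w')\equiv f'b\pmod{n'}$ with $b\in[dh]$, and define $\chi(w):=\nu_{\lfloor b/h\rfloor}$.

The preimage of $\nu_a$ consists of the pairs $(\beta,w')$ in which $\beta\in\varphi_n^{-1}(\mu)$ and $w'$ is one of the $h$ words of $\chi^{-1}(\eta)$ with $b\in ah+[h]$.
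On these $h$ words $\inv(w')\equiv f'b\pmod f$ runs once through $g\Z_f$, because $f'$ generates this group of order $h$.
For each of them, $s(\beta)$ runs once through $f\Z_n$.
By \eqref{equation: inv}, $\inv(w)$ runs once through $g\Z_n$, as required.

Evaluating or inverting $\chi$ uses fewer than $n$ calls to the binary sieving maps or their inverses, so it takes polynomial time.
\end{proof}

By Theorem~\ref{theorem: Foata} and Lemma~\ref{lemma: inv}, the map $\psi:=\chi\circ\Gamma$ is a content-preserving sieving map for $\maj$ modulo $n$, and it can be evaluated and inverted in polynomial time.

\begin{proof}[Proof of Theorem~\ref{theorem: all q}]
We apply Lemma~\ref{lemma: S} with $e=q$.
Let $\nu\in\Nc$ have frequency $f$.
On $\psi^{-1}(\nu)$ the weight is constant and $\maj$ runs once through $f\Z_n$.
By Lemma~\ref{lemma: S}\eqref{item: S1},
\begin{equation}\label{equation: S on fibers}
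S\text{ maps }\psi^{-1}(\nu)\text{ bijectively onto }\wt(\nu)+qf\,\Z_{qn}.
\end{equation}

Suppose that $q$ and $n$ are coprime.
Since $f$ divides $\wt(\nu)$, reduction modulo $n$ maps the coset in \eqref{equation: S on fibers} bijectively onto $f\Z_n$.
As $\sigma(\Delta b)\equiv-S(b)\pmod n$, the map $w\mapsto\psi(\Delta^{-1}w)$ is a sieving map for $\sigma$.
Its restriction to $\Fc$ is the bijection in (i).

For (ii), write $n=tm$, where $m$ is the largest divisor of $n$ coprime to $q$.
Let $z$ be the least nonnegative multiple of $m$ with $z\equiv1\pmod q$, and put $\Yc:=\Yc_1(q,n)$.
Recording the letter in position $0$ and then changing it gives a bijection
\[ \Fc\to[q]\times\{x\in\Yc\mid\sigma(x)=0\}. \]
We transform the second factor in three steps.

First, all weights in $\Yc$ are coprime to $t$.
By \eqref{equation: rotation}, $\sigma$ runs once through a coset of $m\Z_n$ on each orbit of $\rho^m$ in $\Yc$.
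Moving within these orbits gives a bijection from $\{x\in\Yc\mid\sigma(x)=0\}$ to $\{x\in\Yc\mid\sigma(x)=-z\}$.

Second, Lemma~\ref{lemma: S}\eqref{item: S2} gives a bijection from the latter set to $\{b\in[q]^n\mid S(b)=z\}$.

Third, by \eqref{equation: S on fibers}, $\psi$ maps this last set bijectively onto the set of necklaces $\nu$ with $\wt(\nu)\equiv z\pmod{qf}$, where $f=\freq(\nu)$.
This condition implies $\wt(\nu)\equiv1\pmod q$.
Conversely, suppose that $\wt(\nu)\equiv1\pmod q$.
Then $f$, which divides $\wt(\nu)$, is coprime to $q$ and so divides $m$.
Hence $\wt(\nu)\equiv0\equiv z\pmod f$, and the condition holds.
This proves (ii).

Every step can be carried out and reversed in time polynomial in $n$ and $\log q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: maj}]
By definition, $\flex$ modulo $n$ maps each necklace $\nu$ bijectively onto $\freq(\nu)\Z_n$.
Let $\Phi(w)$ be the word of $\psi(w)$ whose flex is congruent to $\maj(w)$.
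Since $\psi$ is a sieving map, $\Phi$ maps $\psi^{-1}(\nu)$ bijectively onto $\nu$ for every $\nu$.
The remaining assertions are inherited from $\psi$.
\end{proof}

\begin{remark}\label{remark: Sloane}
Let $q=2$.
Deleting position $0$ from the words of $\Fc$ gives the Varshamov--Tenengolts code $VT_0(n-1)$, and the proof of Theorem~\ref{theorem: all q}(ii) matches this code with the necklaces of length $n$ and odd weight.
By \eqref{equation: differences}, with $e=2$ and with $n$ in place of $p$, those necklaces correspond to the cycles of the complemented cycling register $a\mapsto(a_{n-1}+1,a_0,\ldots,a_{n-2})$ on $\Z_2^n$.
We obtain, for every $n$, a bijection between the codewords and the shift-register sequences compared in~\cite{Slo02}.
\end{remark}

\section{Some remaining bijective problems}\label{section: open}

Our methods leave the following two questions unanswered.
\begin{enumerate}
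\item Let $q\geq3$, and let $p$ be a prime that divides $k$ but not $q$.
Is there a direct bijection $\Fc_{k,0}\to\Nc_{k,0}$ for length $p$ that runs in polynomial time without the ranking used in Remark~\ref{remark: time}?
Prime length is the only place in our constructions where an iteration or a ranking of exponentially many objects is needed.

\item Ahlbach and Swanson~\cite{AS18a} showed that $\flex$ and $\maj$ are still equidistributed modulo $n$ when the number of cyclic descents is fixed along with the content.
Can the bijection of Theorem~\ref{theorem: maj} be modified so that it preserves this number?
\end{enumerate}

\end{document}
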